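# Exact minimax risk in functional regression for general exponential families

Claude

*Autonomous unpublished manuscript*

**Abstract.** A response follows an exponential family whose canonical parameter is a linear functional of a random curve. The covariance eigenvalues of the curve are of order $k^{-\alpha}$, and the slope function has coefficients of order at most $k^{-\beta}$. We show that one estimator has expected squared error $O(n^{-(2\beta-1)/(\alpha+2\beta)})$ for all $\alpha>1$ and $\beta>1/2$. No eigenvalue spacing and no growth condition on the family are needed. The curves need only bounded kurtosis, and no moment of order below four suffices. For Gaussian curves we find the exact asymptotic minimax constant, with and without spacing, and attain both constants with a single adaptive estimator. The two constants are different.

*Key words:* adaptive estimation, exponential families, functional regression, minimax constants, relative perturbation.

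## 1. Introduction

Regression on a random curve is an inverse problem in which the operator to be inverted, the covariance of the curve, must itself be estimated. Hall and Horowitz (2007) found the minimax rate for the slope in the linear model. Dou, Pollard and Zhou (2012), referred to below as DPZ, extended that result to a one-parameter exponential family $\{Q_\lambda\}$. In their model one observes $n$ independent copies of $(y,X)$, where $X$ takes values in $L^2[0,1]$ and

$$y\mid X\sim Q_\lambda,\qquad \lambda=a+\langle X,B\rangle .$$

The slope $B$ is to be estimated under the loss $\|\widehat B-B\|^2$. If the covariance eigenvalues decay like $k^{-\alpha}$ and the coefficients of $B$ in the eigenbasis are $O(k^{-\beta})$, the rate is

$$\rho_n=n^{-(2\beta-1)/(\alpha+2\beta)} .$$

The upper bound of DPZ holds in probability. It requires Gaussian curves, spaced eigenvalues, $\beta>(\alpha+3)/2$, two growth conditions on the family, and knowledge of $\alpha$ and $\beta$. They suspected that the spacing assumption, and the dependence of the slope class on the eigenbasis, came only from their proof.

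This paper removes all five requirements, bounds the expected loss, and determines the minimax risk in their model up to a factor $1+o(1)$. We use three classes $\mathcal F_S\subset\mathcal F_G\subset\mathcal F_\kappa$, defined in Section 2. In $\mathcal F_\kappa$ the linear functionals of $X$ have kurtosis at most $\kappa$. In $\mathcal F_G$ the curves are Gaussian. In $\mathcal F_S$, the class of DPZ, the eigenvalues are also spaced.

Theorems 1–3 hold for every nondegenerate exponential family with parameter space $\mathbb R$, and for all $\alpha>1$ and $\beta>1/2$. This is the whole range in which the decay conditions place $X$ and $B$ in $L^2$.

**Theorem 1 (Minimax upper bound).** *There is an estimator $\widehat B_n$, depending only on the data and the family, such that for every class $\mathcal F_\kappa$*

$$\sup_{f\in\mathcal F_\kappa}\mathbb E_f\|\widehat B_n-B\|^2=O(\rho_n).$$

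**Theorem 2 (Sharp upper bound).** *There is an estimator $\widehat B_n^*$, depending only on the data and the family, such that for every class $\mathcal F$ of the form $\mathcal F_S$ or $\mathcal F_G$*

$$\limsup_{n\to\infty}\ \rho_n^{-1}\sup_{f\in\mathcal F}\mathbb E_f\|\widehat B_n^*-B\|^2\le C(\mathcal F).$$

*The constants are given by (3) and (4), and $0<C(\mathcal F_S)<C(\mathcal F_G)<\infty$.*

**Theorem 3 (Sharp lower bound).** *For the same classes,*

$$\liminf_{n\to\infty}\ \rho_n^{-1}\inf_{\widehat B}\sup_{f\in\mathcal F}\mathbb E_f\|\widehat B-B\|^2\ge C(\mathcal F).$$

Thus spacing affects the constant but not the rate. The next result shows that the fourth moment and the link between $B$ and the covariance are both needed.

**Theorem 4 (Necessity).** *Let $Q_\lambda=N(\lambda,1)$.*

*(i) Let $2<q<4$ and $\kappa\ge8$. Replace the kurtosis condition in $\mathcal F_\kappa$ by $\mathbb E|\langle X-\mathbb EX,h\rangle|^q\le\kappa(\operatorname{var}\langle X,h\rangle)^{q/2}$ for all $h$. If $(4/q-1)(\alpha+2\beta)>1+2\alpha$, the minimax risk divided by $\rho_n$ tends to infinity.*

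*(ii) In any of the three classes, let $B$ range instead over a fixed set with at least two elements that does not depend on the covariance. Then the minimax risk does not tend to zero.*

For the linear model, Hall and Horowitz (2007) avoided spacing by ridge regression, over a restricted range of $(\alpha,\beta)$. Blanchard and Mücke (2018) obtained rates without spacing for bounded designs under source conditions. Comte and Johannes (2012) obtained adaptive rates under a condition linking the covariance to a fixed basis. The closest predecessor of Theorems 2 and 3 is Meister (2011), who derived Pinsker-type constants for the linear model with normal errors.

For nonlinear models, Shang and Cheng (2015) study roughness-penalized likelihood. Marteau-Ferey et al. (2019) and Beugnot, Mairal and Rudi (2021) bound the excess risk for self-concordant losses, under source conditions on the Hessian. Balasubramanian, Müller and Sriperumbudur (2025) use Stein's identity to estimate the slope up to scale from Gaussian curves. We know of no earlier exact constant for the class of DPZ. Our exact constants are confined to Gaussian curves; on $\mathcal F_\kappa$ we determine only the rate.

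Sections 3–6 prove the four theorems in turn. The technical lemmas are stated where they are needed and proved in Section 7.

## 2. Regularity conditions

Let $dQ_\lambda/dQ_0=\exp(\lambda y-\psi(\lambda))$ for all $\lambda\in\mathbb R$, where $Q_0$ is not a point mass. Then $\psi$ is smooth and $\ddot\psi>0$. Nothing more is assumed. The finite, nondecreasing function

$$\Psi(u)=1+\max_{|\lambda|\le u}\int y^4\,dQ_\lambda$$

bounds $|\dot\psi|^4$, $\ddot\psi$ and $|\psi'''|/8$ on $[-u,u]$. Fix a sequence $T_n\to\infty$ with $\Psi(T_n+2)\le\log n$ for large $n$.

Write $\mu$ and $K$ for the mean and covariance operator of $X$, and put $Z=X-\mu$. A model $f$ consists of $a$, $B$ and the law of $X$.

**Definition.** Let $\alpha>1$, $\beta>1/2$, $R>1$ and $\kappa\ge3$. The class $\mathcal F_\kappa$ consists of the models with $|a|\le R$ and $\|\mu\|\le R$ that satisfy the following conditions.

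- **(K)** $K=\sum_k\theta_k\phi_k\otimes\phi_k$, where the $\phi_k$ are orthonormal, $\theta_k$ is nonincreasing, and $R^{-1}k^{-\alpha}\le\theta_k\le Rk^{-\alpha}$.
- **(B)** For some such choice of eigenfunctions, $B=\sum_kb_k\phi_k$ with $|b_k|\le Rk^{-\beta}$.
- **(X)** $\mathbb E\langle Z,h\rangle^4\le\kappa\langle h,Kh\rangle^2$ for all $h$.

The class $\mathcal F_G$ consists of the members with Gaussian $X$. The class $\mathcal F_S$ consists of the members of $\mathcal F_G$ for which

$$\theta_k-\theta_{k+1}\ge(\alpha/R)k^{-\alpha-1}\qquad\text{for all }k. \tag{1}$$

We consider $\mathcal F_S$ only when it is nonempty.

For Gaussian curves, $\lambda$ has a normal law $N(\bar\lambda,s^2)$. Put $I(\bar\lambda,s)=\mathbb E\ddot\psi(\lambda)\in(0,\infty]$, and let $I_{\mathcal F}$ be its infimum over $\mathcal F=\mathcal F_S$ or $\mathcal F_G$. With $\chi_T(u)=\min\{1,(T+1-|u|)_+\}$, we have

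$$\inf_{f\in\mathcal F}\mathbb E\,\chi_T(\lambda)\ddot\psi(\lambda)\ \uparrow\ I_{\mathcal F}\in(0,\ddot\psi(0)]\qquad\text{as }T\to\infty. \tag{2}$$

Indeed, the admissible sequences $(\theta,b)$ form a compact set in the product topology, on which $s^2=\sum\theta_kb_k^2$ and $\|B\|$ are continuous. Given these sequences, $\bar\lambda$ ranges over $|\bar\lambda|\le R(1+\|B\|)$. So the pairs $(\bar\lambda,s)$ form a compact set. On it the expectations in (2) are continuous and increase to $I$, which gives (2).

Let $M_d(\tau)$ be the minimax quadratic risk for estimating $u$ from one $N(u,\mathrm{Id}_d)$ observation when $|u|\le\tau$, and put $M=M_1$. We use these classical facts (Pinsker, 1980; Donoho, Liu and MacGibbon, 1990):

- $M_d(\tau)$ is the supremum of the Bayes risks of finitely supported priors on the ball.
- $M_d(\tau\sqrt d)/d\to\tau^2/(1+\tau^2)$ as $d\to\infty$.
- $M$ is continuous, and $M(\tau)<\tau^2/(1+\tau^2)$ for $\tau>0$.
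- For $d=1$, the minimax rule $\Phi_\tau$ is the posterior mean for a prior on $[-\tau,\tau]$.

With $I=I_{\mathcal F_S}$, define

$$C(\mathcal F_S)=\int_0^\infty\frac{Rx^\alpha}{I}\,M\big(\sqrt{RI}\,x^{-\beta-\alpha/2}\big)\,dx. \tag{3}$$

With $I=I_{\mathcal F_G}$, define

$$C(\mathcal F_G)=\sup\sum_{j=1}^l\frac{E_jV_j}{E_j+V_j},\qquad E_j=\int_{x_{j-1}}^{x_j}R^2x^{-2\beta}dx,\qquad V_j=(x_j-x_{j-1})\frac{Rx_{j-1}^\alpha}{I}. \tag{4}$$

The supremum is over all finite sequences $0<x_0<\dots<x_l$ with $x_j/x_{j-1}\le R^{2/\alpha}$.

**Remark.** Each interval in (4) represents a run of tied eigenvalues. The supremum is finite: bound a summand by $V_j$ if $x_{j-1}\le1$, and by $E_j$ otherwise. Fine partitions show that it is at least the integral (3) with $I=I_{\mathcal F_G}$ and with $M(\tau)$ replaced by $\tau^2/(1+\tau^2)$. That integral decreases in $I$, and $I_{\mathcal F_G}\le I_{\mathcal F_S}$. Hence $C(\mathcal F_G)>C(\mathcal F_S)$.

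**Conventions.** Put $m=n^{1/(\alpha+2\beta)}$, so that

$$\rho_n=m^{1-2\beta}=m^{1+\alpha}/n,\qquad m^2/n=\rho_nm^{1-\alpha}. \tag{5}$$

Throughout, $n$ is large. Constants $c,C$ and $o(1)$ terms are nonrandom and uniform over the class, unless a sequence of models has been fixed. The symbol $L_n$ stands for a bound of the form $C(\log n)^C$ and may change from line to line. We write $\mathbb P_n$ for the average over the subsample in use.

A statement holds *typically* if it fails with probability $O(\rho_nn^{-c})$ for some $c>0$, uniformly over the class. By (5), failure probability $L_nm^2/n$ is small enough. Both estimators end with a projection onto the ball of radius $\log n$. This does not increase the loss, and it makes the contribution of atypical events $o(\rho_n)$. It therefore suffices to prove loss bounds that hold typically before the projection.

## 3. Proof of Theorem 1

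We first bound a prediction error and then convert it into an $L^2$ error. The conversion compares groups of eigenvectors and never individual ones.

### 3.1. Methodology

For nonnegative operators $K_1,K_2$ and $t>0$, let $\operatorname{dist}_t(K_1,K_2)$ be the least $\delta\ge0$ with

$$e^{-\delta}(K_1+t)\le K_2+t\le e^\delta(K_1+t).$$

This is Thompson's metric applied to the shifted operators, and it is nonincreasing in $t$. The *paired covariance* of $2n'$ curves is

$$\frac1{2n'}\sum_{i\le n'}(X_{2i}-X_{2i-1})\otimes(X_{2i}-X_{2i-1}).$$

Split the sample into three parts of size $\lfloor n/3\rfloor$. Let $\mathcal P$ be the set of powers of two in $[1,n]$.

*Subspaces.* Divide the first part into $\ell=2\lceil\log n\rceil+1$ equal groups, discarding leftovers. Let $K^{(1)},\dots,K^{(\ell)}$ be their paired covariances. For $p\in\mathcal P$, let $t_p$ be the median of their $p$th eigenvalues, or $1$ if that median is zero. Let $\widetilde K_p$ be a $K^{(j)}$ that minimizes the median over $i$ of $\operatorname{dist}_{t_p}(K^{(i)},K^{(j)})$. This is the metric median device described by Hsu and Sabato (2016). Let $\mathcal V_p$ be the span of $p$ leading eigenvectors of $\widetilde K_p$.

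*Fitting.* For $g=(g_0,g_1)\in\mathbb R\times L^2$, put $\lambda_g=g_0+\langle X,g_1\rangle$ and

$$\mathcal L_g=w\,\{\psi(\lambda_g)-y\lambda_g\},\qquad w=1/\Psi\big((1+\|X\|)^2\big).$$

On the second part, let $\widehat g_p$ minimize $\mathbb P_n\mathcal L_g$ over $\mathbb R\times\mathcal V_p$. Set $\widehat g_p=0$ if there is no unique minimizer.

*Selection.* On the third part, let $\widehat p$ minimize $\mathbb P_n\mathcal L_{\widehat g_p}+p/n$. The estimator $\widehat B_n$ is the slope component of $\widehat g_{\widehat p}$, projected onto the ball of radius $\log n$.

### 3.2. Technical lemmas

For a nonnegative compact operator $\widetilde K$, write $(\widetilde\theta_k,\widetilde\phi_k)$ for its ordered eigenpairs. Let $H_p$ and $\widetilde H_p$ be the projections onto the first $p$ eigenvectors of $K$ and $\widetilde K$. The first lemma applies the argument of Davis and Kahan (1970) to the logarithms of the operators.

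**Lemma 1.** *Suppose (K) and (B) hold and $\operatorname{dist}_t(K,\widetilde K)\le\delta$.*

*(i) For all $k$, $|\log(\widetilde\theta_k+t)-\log(\theta_k+t)|\le\delta$.*

*(ii) Let $P$ be an orthogonal projection that commutes with one of the two operators, which is at most $u$ on the range of $P$. Let $P'$ commute with the other, which is at least $v>u$ on the range of $P'$. Then*

$$\|PP'\|\le\delta\Big/\log\frac{v+t}{u+t}.$$

*(iii) If $t\asymp p^{-\alpha}$ and $\delta$ is at most a sufficiently small constant, then*

$$\|\widetilde H_p^\perp B\|\le C(p^{1/2-\beta}+\delta),\qquad\|K^{1/2}\widetilde H_p^\perp\|^2\le Cp^{-\alpha},\qquad\|H_q^\perp\widetilde H_p\|\le C\delta\ \text{ for }q\ge Cp.$$

**Lemma 2.** *On $\mathcal F_\kappa$, typically, every $p\in\mathcal P$ with $p\le m\log n$ satisfies $\theta_p/2\le t_p\le2\theta_p$ and $\operatorname{dist}_{t_p}(K,\widetilde K_p)\le3\sqrt{\rho_n}$.*

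We also use a special case of the Fuk–Nagaev inequality of Einmahl and Li (2008). If $S_1,\dots,S_n$ are i.i.d. in $\mathbb R^d$ and $\mathbb E(u'S_1)^4\le|u|^4$ for all $u$, then for $x>0$

$$\mathbb P\big\{\sqrt n\,|\bar S-\mathbb ES_1|>2\sqrt d+x\big\}\le e^{-x^2/3}+\frac{Cd^2}{nx^4}. \tag{6}$$

### 3.3. Proof of the risk bound

Let $\gamma=(a,B)$ and

$$|g|_*^2=\mathbb E\lambda_g^2=(g_0+\langle\mu,g_1\rangle)^2+\|K^{1/2}g_1\|^2.$$

Condition (X) gives $\mathbb E\lambda_g^4\le C|g|_*^4$.

For each constant $A$ we have $w\Psi(A(1+\|X\|))\le\Psi(A^2)$, as is seen by treating the cases $1+\|X\|\ge A$ and $1+\|X\|<A$ separately. Consequently, for $g$ in any bounded set,

$$w\ddot\psi(\lambda_g)\le C,\qquad\mathbb E\big[w^4(y-\dot\psi(\lambda_g))^4\mid X\big]\le C. \tag{7}$$

Put $D(x,u)=\psi(x+u)-\psi(x)-u\dot\psi(x)\ge0$. For $x$ in a bounded set, positivity of $\ddot\psi$ and convexity give

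$$D(x,u)\ge c\min(u^2,|u|)\qquad\text{for all }u. \tag{8}$$

Condition on the first part of the sample, on the event of Lemma 2.

**Step 1: from prediction error to $L^2$ error.** We claim that, for each constant $A$,

$$p\le Am,\quad g\in\mathbb R\times\mathcal V_p,\quad|g-\gamma|_*^2\le Am/n\quad\Longrightarrow\quad\|g_1-B\|^2\le C_A\rho_n. \tag{9}$$

Take an integer $q\asymp m$ large enough for the last bound of Lemma 1(iii) to apply. Then

$$\|H_q(g_1-B)\|^2\le\theta_q^{-1}Am/n\le C_A\rho_n.$$

Since $g_1\in\mathcal V_p$, we also have

$$\|H_q^\perp(g_1-B)\|\le\|H_q^\perp B\|+C\sqrt{\rho_n}\,(\|B\|+\|g_1-B\|).$$

Add the two bounds on the norms and absorb the last term to get (9). In particular, such $g$ lie in a bounded set.

**Step 2: the fit in dimension $p\asymp m$.** Let $p\in\mathcal P$ satisfy $m\le p<2m$. Let $B^\circ$ be the projection of $B$ onto $\mathcal V_p$, and put $g^\circ=(a+\langle\mu,B-B^\circ\rangle,B^\circ)$. Then $g^\circ$ is bounded, and Lemma 1(iii) gives

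$$|g^\circ-\gamma|_*^2\le Cm^{-\alpha}\rho_n=Cm/n.$$

Use coordinates $u\in\mathbb R^{p+1}$ for $h\in\mathbb R\times\mathcal V_p$ that are orthonormal for $|\cdot|_*$. Then $\lambda_h=u'\xi$, where $\mathbb E\xi\xi'=\mathrm{Id}$ and $\mathbb E(u'\xi)^4\le C|u|^4$. We have

$$\mathbb P_n(\mathcal L_{g^\circ+h}-\mathcal L_{g^\circ})=\mathbb P_n\,wD(\lambda_{g^\circ},u'\xi)-u'\mathbb P_nS,\qquad S=w(y-\dot\psi(\lambda_{g^\circ}))\xi. \tag{10}$$

By (7) and the mean value theorem, $|\mathbb ES|\le C|g^\circ-\gamma|_*$ and $\mathbb E(u'S)^4\le C|u|^4$. So (6), with $x=\sqrt m$, shows that typically $|\mathbb P_nS|\le C_1\sqrt{m/n}$.

Let $\mathcal A=\{\|X\|\le T,\ |\xi|\le T\sqrt m\}$. Then $\mathbb P\mathcal A^c\le C/T^2$. By Cauchy–Schwarz, $\mathbb E1_{\mathcal A}\xi\xi'\ge\frac12\mathrm{Id}$ for a large constant $T$. The empirical version of this matrix has mean squared Hilbert–Schmidt error at most $Cm^2/n$. Hence, typically, $\mathbb P_n1_{\mathcal A}\xi\xi'\ge\frac14\mathrm{Id}$.

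On the sphere $|u|=C_2\sqrt{m/n}$ we have $|u'\xi|\le1$ on $\mathcal A$, because $m^2/n\to0$. By (8), the right side of (10) is then at least $c|u|^2-C_1|u|\sqrt{m/n}$. This is positive for large $C_2$. The criterion is strictly convex, so it has a unique minimizer, which lies inside the sphere. (DPZ use the same convexity argument.) Thus, typically,

$$|\widehat g_p-\gamma|_*^2\le Cm/n. \tag{11}$$

**Step 3: the selected dimension.** Condition also on the second part, on the event (11). For a candidate $g$ with $d=|g-\gamma|_*>0$, put $U=\lambda_{g-\gamma}/d$. Then $\mathbb EU^2=1$, $\mathbb EU^4\le C$ and

$$\mathcal L_g-\mathcal L_\gamma=wD(\lambda,dU)-d\,w(y-\dot\psi(\lambda))U.$$

The Paley–Zygmund inequality gives $\mathbb P\{|U|\ge\frac12,\ \|X\|\le T\}\ge c$ for a large constant $T$. By Chebyshev's inequality and (6), outside an event of probability $O(1/n)$,

$$\mathbb P_n1\{|U|\ge\tfrac12,\ \|X\|\le T\}\ge c/2,\qquad\mathbb P_nU^2\le2,\qquad|\mathbb P_nw(y-\dot\psi(\lambda))U|\le\frac{C\log n}{\sqrt n}.$$

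Typically these bounds hold for all $O(\log n)$ candidates. By (8), each candidate then satisfies

$$\mathbb P_n(\mathcal L_g-\mathcal L_\gamma)\ge c\min(d^2,d)-C(\log n)^2/n,$$

which is trivial when $d=0$.

The candidate in (11) is bounded, by Step 1. So (7) gives $\mathbb P_n(\mathcal L_g-\mathcal L_\gamma)\le Cm/n$ for that candidate. Comparing it with the selected one yields

$$\widehat p\le Cm,\qquad|\widehat g_{\widehat p}-\gamma|_*^2\le Cm/n. \tag{12}$$

By (9), the loss is typically at most $C\rho_n$. ∎

## 4. Proof of Theorem 2

A single scoring step from the estimator of Section 3 produces an approximately Gaussian sequence, which we shrink block by block. The choice among shrinkage rules uses Stein's (1981) unbiased risk estimate. The penalty is modeled on Cavalier and Tsybakov (2001). Blockwise nonlinear rules were used for exact adaptation by Zhang (2005).

### 4.1. Methodology

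From the first $n_0=\lfloor n/\log n\rfloor$ observations compute the sample mean $\widetilde\mu$, the paired covariance $\widetilde K$, and the selected fit $(\check a,\check B)$ of Section 3.1. On the remaining $n_1=n-n_0$ observations, put $\check\lambda=\check a+\langle X,\check B\rangle$, $\chi=\chi_{T_n}$ and

$$e=\chi(\check\lambda)(y-\dot\psi(\check\lambda)),\qquad\widehat I=\mathbb P_n\chi(\check\lambda)\ddot\psi(\check\lambda),\qquad\widehat\sigma^2=\mathbb P_ne^2,\qquad S=\mathbb P_ne(X-\widetilde\mu).$$

For $k\le N=\lfloor\sqrt n\rfloor$, define

$$\sigma_k=\frac{\widehat\sigma}{\widehat I\,(n_1\widetilde\theta_k)^{1/2}},\qquad Y_k=\frac1{\sigma_k}\Big(\langle\check B,\widetilde\phi_k\rangle+\frac{\langle S,\widetilde\phi_k\rangle}{\widehat I\,\widetilde\theta_k}\Big).$$

If a denominator vanishes, the estimator is zero.

Divide the positive integers into consecutive blocks, where a block starting at $k$ has $\lceil k/\log n\rceil$ elements. Keep the blocks contained in $[1,N]$. Let $\mathcal T_n$ consist of the linear rules $x\mapsto cx$ with $0\le c\le1$ and the minimax rules $\Phi_\tau$ with $0<\tau\le(\log n)^2$, where $c$ and $\tau$ are multiples of $1/n$.

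In block $J$, let $\widehat\Phi_J\in\mathcal T_n$ minimize

$$U_J(\Phi)=\sum_{k\in J}\sigma_k^2\big\{(\Phi(Y_k)-Y_k)^2+2\Phi'(Y_k)\big\}+\pi_J1\{\Phi\ne0\},\qquad\pi_J=|J|^{-1/4}\sum_{k\in J}\sigma_k^2.$$

The estimator $\widehat B_n^*$ is $\sum_J\sum_{k\in J}\sigma_k\widehat\Phi_J(Y_k)\widetilde\phi_k$, projected onto the ball of radius $\log n$.

### 4.2. Technical lemmas

Let $\mathcal F$ be $\mathcal F_S$ or $\mathcal F_G$. Write $\Delta=\widetilde K-K$ and $\widetilde b_k=\langle B,\widetilde\phi_k\rangle$.

**Lemma 3.** *(i) Typically, for all integers $1\le p\le N$ and $t=p^{-\alpha}$,*

$$\|(K+t)^{-1/2}\Delta(K+t)^{-1/2}\|+\operatorname{dist}_t(K,\widetilde K)\le L_n\sqrt{p/n}.$$

*In particular, $\max_{k\le N}|\widetilde\theta_k/\theta_k-1|=o(1)$.*

*(ii) On $\mathcal F_S$, for each fixed $A>1$, typically $|\widetilde b_k|\le(1+o(1))Rk^{-\beta}$ for all $m/A\le k\le Am$.*

**Lemma 4.** *On an enlarged probability space there are a $\sigma$-field $\mathcal G$, a scalar $\omega$, and a vector $\xi\sim N(0,\mathrm{Id}_N)$ independent of $\mathcal G$, with the following properties. The quantities $\omega$, $\widetilde b_k$ and $\sigma_k$ are $\mathcal G$-measurable. Typically,*

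$$Y_k=\nu_k+\xi_k+\zeta_k,\qquad\nu_k=\omega\widetilde b_k/\sigma_k,\qquad\sum_{k\le N}\zeta_k^2\le L_n,\qquad(\omega-1)^2\le L_nm/n,$$

*and*

$$\frac c{n\theta_k(\log n)^2}\le\sigma_k^2\le\frac{1+o(1)}{nI_{\mathcal F}\theta_k}\qquad\text{for all }k\le N. \tag{13}$$

The factor $\omega$ absorbs the leading effect of the nonlinear link. This is a local form of Brillinger's (1983) observation that, with Gaussian regressors, a nonlinear link only rescales the slope.

For a rule $\Phi$, let $\mathcal R(\Phi,\nu)$ be its quadratic risk for one $N(\nu,1)$ observation.

**Lemma 5.** *Fix $A>2$, and call a block central if it lies in $[m/A,Am]$. Typically,*

$$\|\widehat B_n^*-B\|^2\le\sum_{J\ \mathrm{central}}\ \min_{\Phi\in\mathcal T_n}\sum_{k\in J}\sigma_k^2\mathcal R(\Phi,\nu_k)+(CA^{-c}+o(1))\rho_n, \tag{14}$$

*where $C$ and $c>0$ do not depend on $A$.*

It remains to exhibit a good rule for each central block. We work on the events of Lemmas 3–5. The identity rule has risk one, so it costs at most $C_A\rho_n/m$ per central coordinate.

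### 4.3. Proof of Theorem 2 with spaced eigenvalues

Fix $\epsilon>0$. The $\sigma_k$ are nondecreasing, and by Lemma 3(i) they vary by a bounded factor over $[m/A,Am]$. So they vary by more than a factor $1+\epsilon$ on only boundedly many central blocks. Using the identity rule on those blocks costs $o(\rho_n)$.

Take any other central block, with first index $k_0$. By (13), $Rk_0^{-\beta}/\sigma_{k_0}$ lies between $c_A$ and $C_A\log n$. By Lemma 3(ii), there is a grid point $\tau=(1+o(1))Rk_0^{-\beta}/\sigma_{k_0}$ with $|\nu_k|\le\tau$ throughout the block.

The function $\sigma^2M(b/\sigma)$ is the minimax risk for a mean bounded by $b$ at noise level $\sigma$. It is therefore nondecreasing in both arguments, and it is homogeneous of degree two. With $\bar\sigma_k^2=Rk^\alpha/(nI_{\mathcal F_S})$, we get

$$\sigma_k^2\mathcal R(\Phi_\tau,\nu_k)\le\sigma_k^2M(\tau)\le(1+2\epsilon)^2\,\bar\sigma_k^2M(Rk^{-\beta}/\bar\sigma_k).$$

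The sum of $\rho_n^{-1}\bar\sigma_k^2M(Rk^{-\beta}/\bar\sigma_k)$ over $m/A\le k\le Am$ is a Riemann sum, with $x=k/m$, for the part of (3) over $[1/A,A]$. Let $n\to\infty$, then $\epsilon\to0$, then $A\to\infty$. ∎

### 4.4. Proof of Theorem 2 without spacing

It suffices to bound the risk along an arbitrary sequence $f_n\in\mathcal F_G$, and we may pass to subsequences. By Helly's theorem we may assume that

$$m^\alpha\theta_{\lceil mx\rceil}\to\vartheta(x)\qquad\text{for all }x>0,$$

where $\vartheta$ is nonincreasing and $R^{-1}x^{-\alpha}\le\vartheta(x)\le Rx^{-\alpha}$.

Call $x$ a *cut* if $\vartheta$ is not constant on any neighborhood of $x$. The other points form an open set. On each component $(u,v)$ of that set, $\vartheta$ is a constant that is at least $R^{-1}u^{-\alpha}$ and at most $Rv^{-\alpha}$. Hence $u>0$ and $v/u\le R^{2/\alpha}$.

Fix $\epsilon>0$ with $1+\epsilon\le R^{2/\alpha}$, and start from a cut $x_0\le1/A$. From a cut $x$, move to the largest cut in $(x,(1+\epsilon)x]$ if there is one. Otherwise move to the right end of the component that begins at $x$. Any two moves multiply $x$ by at least $1+\epsilon$, so we reach some $x_l\ge A$. The resulting sequence is admissible in (4). On each of its intervals $(u,v)=(x_{j-1},x_j)$,

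$$\vartheta\ge(1+\epsilon)^{-\alpha}R^{-1}u^{-\alpha}. \tag{15}$$

Choose $u''<u<u'<v'<v<v''$. Since $u$ and $v$ are cuts, $\vartheta(u'')>\vartheta(u')$ and $\vartheta(v')>\vartheta(v'')$. Let $\widetilde P$ project onto the $\widetilde\phi_k$ with $u'm\le k\le v'm$. The corresponding eigenvalues, multiplied by $m^\alpha$, lie in $[\vartheta(v')-o(1),\vartheta(u')+o(1)]$.

Apply Lemma 1(ii) with $t=\lceil m\rceil^{-\alpha}$ and $\delta=L_n\sqrt{m/n}=o(\sqrt{\rho_n})$. Use it once against the $\phi_k$ with $k\le u''m$, and once against those with $k\ge v''m$. This gives

$$\|\widetilde PB\|\le\Big(\sum_{u''m<k<v''m}R^2k^{-2\beta}\Big)^{1/2}+o(\sqrt{\rho_n}).$$

If $u''$ and $v''$ are close enough to $u$ and $v$, this bound, (13) and (15) give

$$\sum_{u'm\le k\le v'm}\omega^2\widetilde b_k^2\le(1+\epsilon)E_j\rho_n,\qquad\sum_{u'm\le k\le v'm}\sigma_k^2\le(1+\epsilon)^{\alpha+1}V_j\rho_n.$$

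For the linear rule with coefficient $c$,

$$\sigma_k^2\mathcal R(\Phi,\nu_k)=(1-c)^2\omega^2\widetilde b_k^2+c^2\sigma_k^2.$$

On the central blocks inside $[u'm,v'm]$, take $c$ to be a grid point nearest to $E_j/(E_j+V_j)$. Those blocks then contribute at most

$$\big((1+\epsilon)^{\alpha+1}+o(1)\big)\frac{E_jV_j}{E_j+V_j}\,\rho_n.$$

Use the identity rule on the central blocks not covered for any $j$. They cost at most $\epsilon\rho_n$ if each $u'$ and $v'$ is close enough to its $u$ and $v$. The sum in (14) is thus at most

$$\{(1+\epsilon)^{\alpha+1}C(\mathcal F_G)+\epsilon+o(1)\}\rho_n.$$

Let $n\to\infty$, then $\epsilon\to0$, then $A\to\infty$. ∎

## 5. Proof of Theorem 3

We fix the first few coefficients so that the information is nearly least, and put a product prior on the coefficients with index of order $m$.

Call $(\bar\lambda,s)$ *tame* if $s=0$, or if $I(\bar\lambda',s')<\infty$ for some $\bar\lambda'$ and some $s'>s$. For $0<s<s'$, completing the square gives

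$$\frac{dN(\bar\lambda,s^2)}{dN(\bar\lambda',s'^2)}\le\frac{s'}s\exp\frac{(\bar\lambda-\bar\lambda')^2}{2(s'^2-s^2)}. \tag{16}$$

In particular, $I$ is finite at a tame pair.

**Lemma 6.** *Let $(\bar\lambda,s)$ be tame, put $I=I(\bar\lambda,s)$, and let $s^2\le s_n^2\le s^2+n^{-1/2}$. Observe $n$ independent copies of $(\Lambda,\eta,y)$, where $\Lambda\sim N(\bar\lambda,s_n^2)$ and $\eta\sim N(0,\mathrm{Id}_d)$ are independent and*

$$y\mid\Lambda,\eta\ \sim\ Q_{\Lambda+u'\eta/\sqrt{nI}}.$$

*For a fixed finitely supported prior on $u\in\mathbb R^d$, the quadratic Bayes risk converges, uniformly in $s_n$, to the Bayes risk for one $N(u,\mathrm{Id}_d)$ observation.*

**The base model.** Take a model in $\mathcal F$ whose information is close to $I_{\mathcal F}$. If its slope is zero, it is tame; set $\mu=0$ and $k_0=1$.

Otherwise replace $B$ by $(1-\epsilon)H_{k_0}B$ and $\mu$ by $H_{k_0}\mu$, where $k_0$ is so large that $\|H_{k_0}^\perp B\|\le\epsilon$. This changes $\bar\lambda$ by $O(\epsilon)$ and reduces $s^2$ by an amount of exact order $\epsilon$. The new pair is tame. By (16), the information grows by at most a factor $1+O(\epsilon)$.

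We thus have a tame base model whose information $I$ is arbitrarily close to $I_{\mathcal F}$, and whose $B$ and $\mu$ lie in the span of $\phi_1,\dots,\phi_{k_0}$.

**The prior.** Fix $0<x_0<\dots<x_l$, and put $G_j=\{k:mx_{j-1}<k\le mx_j\}$. We shall choose new, nonrandom eigenvalues for $k>k_0$. Divide $G_j$ into sets of $d$ indices, leaving fewer than $d$ over. Independently for each set, draw the vector $u=(\sqrt{nI\theta_k}\,b_k)$ from a fixed finitely supported prior on $\{|u|\le\tau_j\sqrt d\}$. All other $b_k$ with $k>k_0$ are zero.

Revealing the coefficients outside one set can only lower the Bayes risk for that set. By sufficiency, the remaining experiment is that of Lemma 6. Here $\eta$ consists of the standardized scores in the set, and $\Lambda$ is the rest of $\lambda$. The mean of $\Lambda$ is $\bar\lambda$, and its variance exceeds $s^2$ by $O(m/n)=o(n^{-1/2})$. The limiting Bayes risk for $u$ can therefore be made arbitrarily close to $M_d(\tau_j\sqrt d)$.

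**The class $\mathcal F_S$.** For $k>k_0$, take

$$\theta_k=(\alpha/R)\sum_{i\ge k}i^{-\alpha-1}.$$

These are the smallest values permitted by (1), so they are admissible. They are at least $R^{-1}k^{-\alpha}$ and asymptotic to it. Take $d=1$ and $\tau_j=\sqrt{RI}\,x_j^{-\beta-\alpha/2}$. Then $|b_k|\le Rk^{-\beta}$, so the prior is supported on $\mathcal F_S$.

Summing over coordinates shows that the lower limit in Theorem 3 is at least $\sum_jV_jM(\tau_j)$, with $V_j$ as in (4) for the present $I$. Refine and extend the partition, and let $I\to I_{\mathcal F_S}$. This gives (3).

**The class $\mathcal F_G$.** Take any sequence admissible in (4). Put $\theta_k=R^{-1}(mx_{j-1})^{-\alpha}$ on $G_j$, and $\theta_k=R^{-1}k^{-\alpha}$ for the other $k>k_0$. The restriction $x_j/x_{j-1}\le R^{2/\alpha}$ ensures (K).

The eigenvalues in $G_j$ are tied, so the eigenbasis may be rotated there without changing the law of $X$. Hence (B) holds whenever

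$$\sum_{k\in G_j}b_k^2\le\sum_{k\in G_j}R^2k^{-2\beta}=(E_j+o(1))\rho_n\qquad\text{for every }j.$$

Under the prior, the left side is at most $(\tau_j^2V_j+o(1))\rho_n$. So the prior is supported on $\mathcal F_G$ if $\tau_j^2<E_j/V_j$.

The lower limit is then at least $\sum_jV_jM_d(\tau_j\sqrt d)/d$. Let $d\to\infty$, then $\tau_j^2\uparrow E_j/V_j$, then $I\to I_{\mathcal F_G}$. Taking the supremum over sequences gives (4). ∎

## 6. Proof of Theorem 4

(i) We let a rare curve tilt the leading eigenfunction. Fix an orthonormal basis $(e_k)$ and put

$$K_0=\sum_kk^{-\alpha}e_k\otimes e_k,\qquad\epsilon=n^{2/q-1},\qquad p=\big\lceil(n\epsilon^2)^{1/(1+2\alpha)}\big\rceil.$$

For signs $\varsigma_k$, $p<k\le2p$, let

$$z=K_0^{1/2}\Big(e_1+p^{-1/2}\sum_k\varsigma_ke_k\Big).$$

With probability $1-1/n$, draw $X$ from $N(0,\frac n{n-1}K_0)$. Otherwise let $X=\pm n^{1/q}z$, with a fair random sign. Then $K=K_0+\epsilon z\otimes z$.

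Since $\langle z,h\rangle^2\le2\langle h,K_0h\rangle$, we have $K_0\le K\le(1+2\epsilon)K_0$, so (K) holds for large $n$. The same inequality gives the $q$th moment condition with $\kappa=8$.

Let $a=0$, and let $B$ be the unit leading eigenvector of $K$ that is a positive multiple of $(\theta_1-K_0)^{-1}z$. Condition (B) holds. The eigenvalue $\theta_1$ lies in $[1+\epsilon,1+2\epsilon]$ and does not depend on the signs. Therefore $B=c_1e_1+\sum_k\varsigma_kc_ke_k$, where the $c$'s do not depend on the signs and

$$c_k^2\asymp\epsilon^2p^{-1-\alpha}\asymp p^\alpha/n\qquad\text{for }p<k\le2p.$$

With probability at least $1/4$, all $n$ curves come from the Gaussian component. Given this event, flipping one sign changes the law of the data by Kullback–Leibler divergence $O(nc_k^2p^{-\alpha})=O(1)$. Assouad's lemma (Tsybakov, 2009, Theorem 2.12) bounds the minimax risk below by $cp^{1+\alpha}/n$. The hypothesis says that $p/m\to\infty$, so the claim follows from (5).

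(ii) Let $B_0\ne B_1$ belong to the set. Take $a=0$ and a centered Gaussian design with admissible eigenvalues and $\phi_j=(B_1-B_0)/\|B_1-B_0\|$. The divergence between the two models is $n\theta_j\|B_1-B_0\|^2/2$, which tends to zero as $j\to\infty$. The minimax risk is therefore at least $\|B_1-B_0\|^2/4$ for every $n$. ∎

## 7. Proof of technical lemmas

### 7.1. Proof of Lemma 1

Part (i) follows from the min–max principle.

For (ii), call the two operators $K_1$ and $K_2$, with $P$ attached to $K_1$. Put $F_i=\log(1+K_i/t)\ge0$. The logarithm is operator monotone, so $\|F_2-F_1\|\le\delta$. We have

$$PP'F_2-F_1PP'=P(F_2-F_1)P'.$$

The first term on the left has norm at least $\log(1+v/t)\|PP'\|$. The second has norm at most $\log(1+u/t)\|PP'\|$. This proves (ii).

For (iii), part (i) gives $\theta_p/2\le\widetilde\theta_p\le2\theta_p$. Let $q_0$ be the number of $k$ with $\theta_k\ge3\theta_p$. By (K), $q_0+1\ge cp$, so $\|H_{q_0}^\perp B\|\le Cp^{1/2-\beta}$. By (ii), $\|\widetilde H_p^\perp H_{q_0}\|\le C\delta$. Together these give the first bound.

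The second bound follows from $K\le e^\delta(\widetilde K+t)$. The third follows from (ii), because $\theta_q\le\theta_p/4$ for $q\ge Cp$. ∎

### 7.2. Proof of Lemma 2

Let $t=\theta_{\lceil m\log n\rceil}/2$. The normalized difference $Z'=(X_2-X_1)/\sqrt2$ has covariance $K$ and satisfies (X). Each group has of order $n/\log n$ pairs, so

$$\mathbb E\big\|(K+t)^{-1/2}(K^{(j)}-K)(K+t)^{-1/2}\big\|_{HS}^2\le\frac{L_n}n\,\mathbb E\|(K+t)^{-1/2}Z'\|^4\le\frac{L_n}n\Big(\sum_k\frac{\theta_k}{\theta_k+t}\Big)^2\le\frac{L_nm^2}n.$$

Call group $j$ good if $\operatorname{dist}_t(K,K^{(j)})\le\sqrt{\rho_n}$. By Markov's inequality and (5), a group is bad with probability at most $L_nm^{1-\alpha}$. A majority of the groups is therefore good, except with probability at most $2^\ell(L_nm^{1-\alpha})^{\ell/2}$. This is smaller than every power of $1/n$.

Suppose a majority is good, and let $p\le m\log n$. By Lemma 1(i), each good group has its $p$th eigenvalue in $[\theta_p/2,2\theta_p]$. The median $t_p$ lies in the same interval, and so $t_p\ge t$.

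In the metric $\operatorname{dist}_{t_p}$, a good group has median distance at most $2\sqrt{\rho_n}$ from the groups. The selected group is therefore within $2\sqrt{\rho_n}$ of a majority, and hence of some good group. The triangle inequality finishes the proof. ∎

### 7.3. Proof of Lemma 3

We use the following consequence of Koltchinskii and Lounici (2017). Let $\widehat\Sigma$ be the average of $G_i\otimes G_i$ over $n'$ independent $N(0,\Sigma)$ vectors. If $\|\Sigma\|\le b$, $\operatorname{tr}\Sigma\le bx$ and $1\le x\le n'$, then

$$\mathbb P\big\{\|\widehat\Sigma-\Sigma\|>Cb\sqrt{x/n'}\big\}\le e^{-x}. \tag{17}$$

For (i), apply (17) to $\Sigma=K(K+t)^{-1}$, with $b=1$ and $x=Cp(\log n)^2$. The eigenvalue statement is Lemma 1(i) with $t=N^{-\alpha}$.

For (ii) we weight the perturbation by the distance to $\theta_k$, as in the relative perturbation theory of Jirak and Wahl (2020) and Wahl (2019). Fix $k\in[m/A,Am]$. Put

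$$g=(\alpha/R)k^{-\alpha-1},\qquad W=|K-\theta_k|+g.$$

By (1), all other spectral values of $K$ are at distance at least $g$ from $\theta_k$. Also by (1), the eigenvalue of $W$ at $\phi_j$ is at least

$$cj^{-\alpha}\quad(j<k/2),\qquad c(1+|j-k|)k^{-\alpha-1}\quad(k/2\le j\le2k),\qquad ck^{-\alpha}\quad(j>2k).$$

Summing over the three ranges gives

$$\operatorname{tr}(W^{-1}K)\le L_nm,\qquad g\|W^{-1/2}B\|^2\le L_n(m^{-\alpha-1}+m^{-2\beta}).$$

By (17) with $x=(\log n)^2$, typically, for all these $k$,

$$\delta:=\|W^{-1/2}\Delta W^{-1/2}\|\le L_nm/\sqrt n=o(1).$$

Now $K-\delta W\le\widetilde K\le K+\delta W$, and the two outer operators are increasing functions of $K$. The min–max principle gives $|\widetilde\theta_k-\theta_k|\le\delta g$.

Put $z=W^{1/2}\widetilde\phi_k$, and let $z^\perp$ be its component orthogonal to $\phi_k$. The eigenvalue equation reads

$$W^{-1}(\widetilde\theta_k-K)z=W^{-1/2}\Delta W^{-1/2}z.$$

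On $\phi_k^\perp$, the operator on the left has modulus at least $1/4$. Thus $\|z^\perp\|\le4\delta(\|z^\perp\|+\sqrt g)$, and so $\|z^\perp\|\le8\delta\sqrt g$. It follows that

$$|\widetilde b_k|\le|b_k|+8\delta\sqrt g\,\|W^{-1/2}B\|.$$

The square of the last term is at most $L_n(m^{1-2\alpha}+m^2/n)m^{-2\beta}=o(m^{-2\beta})$. ∎

### 7.4. Proof of Lemma 4

Put $h=B-\check B$, $t=N^{-\alpha}$ and $\epsilon_n=C\sqrt{m\log n/n}$. Since $\alpha+2\beta>2$, we have $\epsilon_n\le n^{-1/4}$ and $t\le m^{-\alpha}$.

Condition on the first $n_0$ observations. Apply (9) and (12) at sample size $n_0$, and Gaussian concentration to $\widetilde\mu$. Typically, Lemma 3(i) holds together with

$$\mathbb E(\lambda-\check\lambda)^2\le\epsilon_n^2,\qquad\|(K+t)^{1/2}h\|\le\epsilon_n,\qquad\|(K+t)^{-1/2}(\widetilde\mu-\mu)\|\le L_nn^{-1/4}. \tag{18}$$

**Reduction to two coordinates.** Choose an orthonormal basis $(u_j)$ of the closed span of the $\phi_k$ such that

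$$K^{1/2}\check B=\check su_1,\qquad K^{1/2}h=d_1u_1+d_2u_2.$$

Write $Z=\sum_j\eta_jK^{1/2}u_j$ with independent standard normal $\eta_j$. Then

$$\check\lambda=\mathbb E\check\lambda+\check s\eta_1,\qquad d:=\lambda-\check\lambda=d_0+d_1\eta_1+d_2\eta_2,\qquad d_0^2+d_1^2+d_2^2\le\epsilon_n^2.$$

Let $\mathcal G$ be generated by the first $n_0$ observations and by the triples $(y,\eta_1,\eta_2)$ of the others. The residuals $e$ are $\mathcal G$-measurable, and the $\eta_j$ with $j\ge3$ are independent of $\mathcal G$. Thus

$$\mathbb P_ne\eta_j=\widehat\sigma n_1^{-1/2}\xi_j^\circ\qquad\text{for }j\ge3,$$

where the $\xi_j^\circ$ are i.i.d. standard normal given $\mathcal G$. Adjoin two more such variables $\xi_1^\circ$ and $\xi_2^\circ$. Given $\mathcal G$, the element $G=\sum_j\xi_j^\circ K^{1/2}u_j$ has law $N(0,K)$.

**The first two coordinates.** Typically $|d|\le1$ for every observation, so we may replace $e$ by $e'=e1\{|d|\le1\}$. Put $W=\chi(\check\lambda)\ddot\psi(\check\lambda)$. Taylor's theorem and the choice of $T_n$ give

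$$\mathbb E(e'\mid X)=Wd+O(L_nd^2),\qquad\mathbb E(e'^2\mid X)=\chi(\check\lambda)W+O(L_n|d|),\qquad\mathbb E(e'^4\mid X)\le L_n.$$

By (6), the averages of $e'$, $e'\eta_1$, $e'\eta_2$ and $W$ are typically within $L_n/\sqrt n$ of their means. In particular, $|\mathbb P_ne|\le L_n\epsilon_n$. By Chebyshev's inequality, typically $\widehat\sigma^2=\mathbb E\chi(\check\lambda)W+o(1)$.

For fixed $T$ and large $n$ we have $\chi\ge\chi^2\ge\chi_T$, and $\chi_T\ddot\psi$ is Lipschitz. Hence (2) and (18) give

$$I_{\mathcal F}-o(1)\le\widehat\sigma^2\le\widehat I+o(1),\qquad\widehat I\le\log n.$$

With Lemma 3(i), this proves (13).

Let $\check I=\mathbb EW$. Since $W$ depends only on $\eta_1$,

$$\mathbb EWd\eta_2=\check Id_2,\qquad\mathbb EWd\eta_1=\check Id_1+d_0\mathbb EW\eta_1+d_1\mathbb EW(\eta_1^2-1).$$

As a function of $\eta_1$, $W$ is Lipschitz with constant $L_n|\check s|$. Both $\eta_1$ and $\eta_1^2-1$ have mean zero. So the last two terms add up to $c_*\check s$, for some $c_*$ with $|c_*|\le L_n\epsilon_n$. Using $\epsilon_n^2\le n^{-1/2}$, we obtain, typically,

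$$\mathbb P_neZ=\check IKh+c_*K\check B+\widehat\sigma n_1^{-1/2}G+K^{1/2}z,\qquad\|z\|\le L_n/\sqrt n. \tag{19}$$

**Passing to the empirical basis.** Set $\omega=1+c_*/\widehat I$, so that $(\omega-1)^2\le L_nm/n$. Define $\Gamma:L^2\to\mathbb R^N$ by $(\Gamma x)_k=\widetilde\theta_k^{-1/2}\langle x,\widetilde\phi_k\rangle$. The definition of $Y$ gives

$$Y-\nu=\frac{\sqrt{n_1}}{\widehat\sigma}\,\Gamma\big(S-\widehat I\widetilde Kh-c_*\widetilde KB\big).$$

Substituting (19), we find that $Y-\nu=\Gamma G+(\sqrt{n_1}/\widehat\sigma)\Gamma r$, where

$$r=K^{1/2}z+(\check I-\widehat I-c_*)Kh-\widehat I\Delta h-c_*\Delta B+(\mathbb P_ne)(\mu-\widetilde\mu).$$

By Lemma 3(i),

$$\|\Gamma(K+t)^{1/2}\|^2\le2\|\Gamma(\widetilde K+t)\Gamma^*\|\le C,\qquad|\Gamma\Delta x|\le L_nn^{-1/4}\|(K+t)^{1/2}x\|.$$

Together with (18), these bounds show that $\Gamma$ maps each of the five terms of $r$ to a vector of norm at most $L_n/\sqrt n$.

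Finally, given $\mathcal G$, the vector $\Gamma G$ is normal with covariance $\Sigma=\mathrm{Id}-\Gamma\Delta\Gamma^*$, and $\|\Sigma-\mathrm{Id}\|\le L_nn^{-1/4}$. Put $\xi=\Sigma^{-1/2}\Gamma G$. Typically $|\xi|\le2\sqrt N$, and then $|\Gamma G-\xi|\le L_n$. So $\zeta=Y-\nu-\xi$ has norm at most $L_n$.

On the atypical $\mathcal G$-measurable event where this construction is undefined, take $\omega=1$ and generate $\xi$ independently. ∎

### 7.5. Proof of Lemma 5

The first two derivatives of $\Phi_\tau$ are the posterior variance and the posterior third central moment. So every $\Phi\in\mathcal T_n$ satisfies

$$|\Phi(0)|\le L_n,\qquad0\le\Phi'\le L_n,\qquad|\Phi''|\le L_n.$$

Put $\mathrm{Loss}_J(\Phi)=\sum_{k\in J}\sigma_k^2(\Phi(Y_k)-\nu_k)^2$. We first bound the squared distance from the unprojected estimator to $\omega B$.

**Blocks starting before $m/A$.** Comparing $\widehat\Phi_J$ with the identity rule, and using $\Phi'\ge0$, gives

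$$\sum_{k\in J}\sigma_k^2(\widehat\Phi_J(Y_k)-Y_k)^2\le3\sum_{k\in J}\sigma_k^2.$$

By (13) and a chi-squared tail bound, the total loss on these blocks is typically at most

$$\sum_{k\le2m/A}\sigma_k^2\{6+2(\xi_k+\zeta_k)^2\}\le CA^{-1-\alpha}\rho_n.$$

**The other blocks.** These have $|J|\ge m/(A\log n)$. Lemmas 1(iii) and 3(i) give $\sum_{k\ge m/A}\widetilde b_k^2\le C_A\rho_n$. By (13), therefore, $\sum_{k\in J}\nu_k^2\le L_nm\le L_n|J|$.

Let $F_k(x)$ denote either of the functions

$$(\Phi(\nu_k+x)-\nu_k)^2,\qquad x\Phi(\nu_k+x)-\Phi'(\nu_k+x).$$

Given $\mathcal G$, the mean of $F_k(\xi_k)$ is $\mathcal R(\Phi,\nu_k)$ in the first case. In the second case it is zero, by Stein's identity. In both cases $|F_k'(x)|\le L_n(1+|\nu_k|+|x|)$. We claim that typically, for all these blocks and all rules,

$$\Big|\sum_{k\in J}\sigma_k^2\big\{F_k(\xi_k+\zeta_k)-\mathbb E(F_k(\xi_k)\mid\mathcal G)\big\}\Big|\le L_n\sqrt{|J|}\,\max_{k\in J}\sigma_k^2\le\pi_J/4. \tag{20}$$

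To see this, clip each $\xi_k$ at $\pm\log n$. Typically no value changes, and the $k$th mean changes by at most $(1+|\nu_k|)/n$. After clipping, $F_k(\xi_k)$ has range at most $L_n(1+|\nu_k|)$. Hoeffding's inequality, given $\mathcal G$, yields the first bound in (20) without the $\zeta_k$, with failure probability at most $2e^{-(\log n)^2}$. This permits a union bound over blocks and rules.

Inserting the $\zeta_k$ changes the sum by at most

$$L_n\max_{k\in J}\sigma_k^2\sum_{k\in J}|\zeta_k|(1+|\nu_k|),$$

which is of the same order, by Cauchy–Schwarz. The second bound in (20) holds because the $\sigma_k^2$ in a block differ by a bounded factor, while $|J|$ exceeds a positive power of $n$.

Up to a term that does not depend on $\Phi$,

$$U_J(\Phi)=\mathrm{Loss}_J(\Phi)+\pi_J1\{\Phi\ne0\}-2\sum_{k\in J}\sigma_k^2\{(Y_k-\nu_k)\Phi(Y_k)-\Phi'(Y_k)\}.$$

Hence (20) gives

$$\mathrm{Loss}_J(\widehat\Phi_J)\le\min_{\Phi\in\mathcal T_n}\sum_{k\in J}\sigma_k^2\mathcal R(\Phi,\nu_k)+3\pi_J,\qquad\mathrm{Loss}_J(\widehat\Phi_J)\le\mathrm{Loss}_J(0)=\omega^2\sum_{k\in J}\widetilde b_k^2.$$

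Use the first inequality on the central blocks, whose penalties add up to $o(\rho_n)$. Use the second on the remaining blocks. Those blocks, and all coordinates not covered by a block, lie beyond $p=\lfloor Am/2\rfloor$. By Lemmas 1(iii) and 3(i), they contribute at most

$$\omega^2\|\widetilde H_p^\perp B\|^2\le(CA^{1-2\beta}+o(1))\rho_n.$$

This proves (14) for the unprojected estimator, with $\omega B$ in place of $B$ on the left. The right side of (14) is $O(\rho_n)$, as the identity rule shows, and $\|\omega B-B\|^2\le L_nm/n=o(\rho_n)$. The lemma follows. ∎

### 7.6. Proof of Lemma 6

It suffices to treat an arbitrary sequence $s_n$. Put $\delta=u'\eta/\sqrt{nI}$. Modify the experiment by replacing $\delta$ with zero outside the event

$$\mathcal A=\{|\Lambda|\le T_n,\ |\eta|\le\log n\}.$$

We first show that, for each fixed $u$, this changes the law of the sample by $o(1)$ in Hellinger distance.

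We have $n\mathbb P\{|\eta|>\log n\}\to0$. If $s=0$, then also $n\mathbb P\{|\Lambda|>T_n\}\to0$, which settles that case.

Suppose $s>0$. The derivative in $\lambda$ of the square root of the density of $Q_\lambda$ has squared norm $\ddot\psi(\lambda)/4$. So the squared Hellinger distance between $Q_\Lambda$ and $Q_{\Lambda+\delta}$ is at most

$$\tfrac14\delta^2\int_0^1\ddot\psi(\Lambda+x\delta)\,dx.$$

Let $(\bar\lambda',s')$ be the pair in the definition of tameness. By (16), the densities of $\Lambda+z$, for $|z|\le1$ and large $n$, are bounded by a constant multiple of the $N(\bar\lambda',s'^2)$ density. Observations with $|\Lambda|>T_n$ and $|\eta|\le\log n$ therefore contribute to the total squared distance at most

$$C\int_{|x|>T_n-1}\ddot\psi(x)\,dN(\bar\lambda',s'^2)(x)\to0.$$

The same domination gives $\mathbb E[\ddot\psi(\Lambda);|\Lambda|\le T_n]\to I$. When $s=0$, this limit follows instead from the bound $|\ddot\psi(\Lambda)-\ddot\psi(\bar\lambda)|\le L_n|\Lambda-\bar\lambda|$ on $\{|\Lambda|\le T_n\}$.

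In the modified experiment, the log likelihood ratio of $u$ against $0$ is

$$\sum_i1_{\mathcal A_i}\delta_i(y_i-\dot\psi(\Lambda_i))-\tfrac12\sum_i1_{\mathcal A_i}\delta_i^2\ddot\psi(\Lambda_i)+O(L_n/\sqrt n).$$

Under $u=0$, the conditional fourth moments of $y$ on $\mathcal A$ are at most $\log n$. By Lyapunov's theorem and Chebyshev's inequality, the log likelihood ratios converge jointly in law to $u'\xi-|u|^2/2$, where $\xi\sim N(0,\mathrm{Id}_d)$.

The likelihood ratios $\mathrm{LR}_u$ and their limits all have mean one, so they are uniformly integrable. For a prior $\pi$, the Bayes risk equals

$$\mathbb E_0\min_z\sum_u\pi(u)\,\mathrm{LR}_u\,|z-u|^2.$$

The integrand is continuous in the likelihood ratios and is at most a constant times their sum. So the Bayes risk converges to that of the normal experiment. Estimators may be confined to the convex hull of the support of $\pi$, where the loss is bounded. The same limit therefore holds in the unmodified experiment. ∎
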